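\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pl}{\mathbf{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The Exact Exponent of the Time-Space Tradeoff\\ for Noisy Local Pseudorandom Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many samples a one-pass algorithm with $n^\eps$ bits of memory needs to distinguish Goldreich's generator, with an $n$-bit seed and a $t$-resilient predicate, from uniform bits. Garg, Kothari and Raz proved a lower bound of about $n^{(1-\eps)t/36}$ and asked whether $n^{(1-\eps)t}$ samples suffice.

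We identify an exponent $\mu_t(\eps)$ that is piecewise linear in $\eps$. It equals $(1-\eps)t$ for $\eps\le 2/(t+2)$ and is strictly larger afterwards. Our first result is that $\mu_t(\eps)$ is the right exponent under heavy noise. For every $\eta>0$, every $t$-resilient predicate is broken by $n^{\mu_t(\eps)+\eta}$ samples at any constant noise rate, and $n^{\mu_t(\eps)-\eta}$ samples are necessary when the noise rate is a constant close enough to $1/2$.

Our second result concerns the noiseless generator. There $\mu_t(\eps)$ is the right exponent for every predicate when $\eps\le 2/(t+2)$ or $t=2$. For all $t\ge2$ and all $\eps$, it is the right exponent to within $\eta$ for an explicit predicate of polynomial arity.

The lower bound reduces an arbitrary branching program to a process that merely stores a few of its samples.
\end{abstract}

\section{Introduction}

For how long does the output of a local pseudorandom generator look random to an observer who can remember only $S$ bits?

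Goldreich's generator \cite{Gol00} fixes a $k$-ary predicate and evaluates it on random $k$-tuples of coordinates of an $n$-bit seed. Building on memory-sample lower bounds for learning \cite{SVW16,Raz16,Raz17,GRT18}, Garg, Kothari and Raz \cite{GKR20} studied this generator when the tuples and the output bits arrive in a stream. For a $t$-resilient predicate and $S=n^\eps$, they showed that a distinguisher needs $(n/t)^{(1-\eps)t/36}$ samples. They gave an attack with about $n^{\eps+(1-\eps)k}$ samples, and asked whether $O(n^{(1-\eps)t})$ samples are enough.

For the parity predicate, where $k=t$, Dai, Tessaro and Zhang \cite{DTZ20} proved security up to about $(n/S)^{t/2}$ samples. They also gave an attack with about $(n/S)^t$ samples for small memory, $S\le n^{1/(t+1)}$. General frameworks for memory-bounded testing were developed recently in \cite{GHPS26,PGV+26}. Bounding the relative entropy contributed by each sample, as in \cite{SVW16,JT19,PGV+26}, leads naturally to the bound $(n/S)^t$. We show that this is the truth only for small memory, and we find what replaces it.

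\subsection{Our Results}

We write bits as signs. A predicate is a function $\psi:\{\pm1\}^k\to\{\pm1\}$. As in \cite{GKR20}, it is \emph{$t$-resilient} if its lowest-degree nonzero Fourier coefficient has degree exactly $t$. A sample is a pair $(a,b)$, where $a$ is a uniformly random $k$-tuple of distinct elements of $[n]$ and $b$ is a sign. The two sources are as follows.
\begin{enumerate}
\item \textbf{Null source}: $b$ is uniform and independent of $a$.
\item \textbf{Planted source with bias $\delta$}: a seed $x\in\{\pm1\}^n$ is drawn uniformly, once. Each label is $\psi(x_{a_1},\dots,x_{a_k})$, flipped independently with probability $(1-\delta)/2$.
\end{enumerate}
The case $\delta=1$ is the problem of \cite{GKR20}. The parity predicate with $\delta<1$ gives sparse LPN. An algorithm is a read-once branching program (ROBP), and its \emph{advantage} is the difference between its acceptance probabilities on the two sources. Unless stated otherwise, $2\le t\le k$, $0<\eps<1$, $0<\delta\le1$ and $\eta>0$ are constants. Define
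\[
\mu_t(\eps)=
\begin{cases}
t(1-\eps) & \text{if } \eps\le \frac{2}{t+2},\\[2pt]
t-1-\frac{t-2}{2}\,\eps & \text{if } \frac{2}{t+2}\le\eps\le\frac{2}{t+1},\\[2pt]
1+\frac{t(t-2)}{t-1}(1-\eps) & \text{if } \eps\ge\frac{2}{t+1}.
\end{cases}
\]

\begin{theorem}[Uniform vs Noisy Local Sources]\label{thm:noisy}
There is $\delta^*=\delta^*(t,k,\eps,\eta)>0$ such that, for every $t$-resilient $k$-ary predicate and every bias $\delta\le\delta^*$, every ROBP with memory $n^\eps$ and at most $n^{\mu_t(\eps)-\eta}$ samples has advantage $o(1)$.
\end{theorem}

\textbf{Upper bound}: The exponent cannot be improved, for any predicate and any bias.

\begin{theorem}\label{thm:attack}
For every $t$-resilient predicate and every bias $0<\delta\le1$, some ROBP with memory $n^\eps$ and $n^{\mu_t(\eps)+\eta}$ samples has advantage $1-o(1)$.
\end{theorem}

For example, take $t=k=3$ and memory $\sqrt n$. The lower bounds of \cite{GKR20} and \cite{DTZ20} have exponents $1/24$ and $3/4$, the bound $(n/S)^t$ has exponent $3/2$, and the attack of \cite{GKR20} has exponent $2$. Here $\mu_3(1/2)=7/4$.

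\subsection{Applications to Goldreich's Pseudorandom Generator}

Theorem~\ref{thm:attack} includes the noiseless generator. We complement it with two lower bounds that need no noise.

\begin{theorem}[Every Predicate]\label{thm:all}
For every $t$-resilient predicate and every bias $\delta\le1$, every ROBP with memory $S=n^\eps$ and at most $n^{-\eta}\max\{(n/S)^t,\ S(n/S)^{t-1}\}$ samples has advantage $o(1)$. In particular, $\mu_t(\eps)$ is the optimal exponent whenever $\eps\le2/(t+2)$ or $t=2$.
\end{theorem}

\begin{theorem}[A Noiseless Predicate for the Whole Range]\label{thm:det}
Let $D=\lceil n^{\min\{\eps/2,\,(1-\eps)/(t-1)\}}\rceil$, and let $\ell$ be a large enough constant, depending on $t,\eps,\eta$. Consider the $t$-resilient predicate on $t+2\ell D$ bits
\[
z_1\oplus\dots\oplus z_t\oplus p_1p_2\oplus\dots\oplus p_{2\ell-1}p_{2\ell},
\]
where $p_1,\dots,p_{2\ell}$ are the parities of disjoint blocks of $D$ further bits. With $\delta=1$ and memory $n^\eps$, the best advantage is $o(1)$ for $n^{\mu_t(\eps)-\eta}$ samples and $1-o(1)$ for $n^{\mu_t(\eps)+\eta}$ samples.
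\end{theorem}

For $t\ge8$, this arity lies in the range $k<n^{(1-\eps)/6}/3$ allowed in \cite{GKR20}. At the level of exponents, the question of \cite{GKR20} thus has a positive answer for every constant-arity predicate when $\eps\le2/(t+2)$. For every larger $\eps$ the answer is negative for the predicate of Theorem~\ref{thm:det}, and for $\eps>1/2$ it is negative for every constant-arity predicate.

One case remains open. We do not prove that $\mu_t(\eps)$ is optimal for constant arity with little or no noise when $t\ge3$ and $\eps>2/(t+2)$. There the exponent lies between those of Theorems~\ref{thm:all} and~\ref{thm:attack}. Also, unlike \cite{GKR20}, we keep $t$ constant and do not optimize the advantage.

\subsection{Applications to Refuting Random CSPs}

The null source is a random CSP with constraints $\psi(x_{a_1},\dots,x_{a_k})=b$. In the planted source, the seed satisfies about a $(1+\delta)/2$ fraction of the constraints. So Theorem~\ref{thm:noisy} is also a lower bound for strong refutation. A one-pass algorithm with memory $n^\eps$ needs $n^{\mu_t(\eps)-\eta}$ random constraints to certify that no assignment satisfies a $1/2+\delta^*/4$ fraction of them.

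\section{Preliminaries}

For $A\subseteq[n]$, let $x^A=\prod_{u\in A}x_u$, and let $x_A$ be the restriction of $x$ to $A$. We write $\av{f}$ for the average of $f$ over the cube. The \emph{density} of a distribution is taken with respect to the uniform distribution. For a distribution $\nu$, let
\[
\hat\nu(A)=\E_\nu\, x^A,\qquad W_r(\nu)=\sum_{|A|=r}\hat\nu(A)^2 .
\]
A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. Logarithms are natural, $C$ denotes constants independent of $n$, and $n$ is large. We omit rounding where it is immaterial.

\begin{fact}[Hypercontractivity; see {\cite[Chapter 9]{OD14}}]\label{fact:hyp}
If $g$ has degree $r$ and $p\ge2$, then $\|g\|_p\le p^{r/2}\|g\|_2$. For every $g$ and $0<\lambda\le1$, we have $\sum_{|A|=r}\hat g(A)^2\le\lambda^{-r}\|g\|_{1+\lambda}^2$.
\end{fact}

If $0\le g\le e^s$, $\av g\le1$ and $1\le r\le s$, the choice $\lambda=r/s$ gives
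\begin{equation}\label{eq:level}
\sum_{|A|=r}\hat g(A)^2\le (e^2s/r)^r .
\end{equation}

\begin{fact}[Relative entropy]\label{fact:kl}
Let $\mathsf U$ be the uniform distribution on a cube.
\begin{enumerate}
\item (Pinsker) $\mathrm{KL}(\nu\|\nu')\ge\frac12\|\nu-\nu'\|_1^2$. With subadditivity of entropy, this gives $W_1(\nu)\le2\,\mathrm{KL}(\nu\|\mathsf U)$.
\item (\cite{Csi75}) If $\nu'$ minimizes $\mathrm{KL}(\cdot\|\mathsf U)$ over a closed convex set containing $\nu$, then $\mathrm{KL}(\nu\|\mathsf U)\ge\mathrm{KL}(\nu\|\nu')+\mathrm{KL}(\nu'\|\mathsf U)$.
\end{enumerate}
\end{fact}

\subsubsection*{Branching Programs}

An ROBP with memory $S$ and length $m$ has layers $0,\dots,m$, each with at most $2^S$ states. The start state $v_0$ is fixed. The state $v_i$ is an arbitrary function of $i$, $v_{i-1}$ and the $i$th sample, and $v_m$ determines the output. Internal randomness can be fixed by averaging, so we consider deterministic programs.

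\section{Overview of the Proofs}

Suppose that an algorithm knows $u$ coordinates of the seed. A sample with $t-1$ known coordinates teaches it one more, so doubling $u$ takes about $u(n/u)^{t-1}$ samples. The first doublings are the slowest, and there are two ways to skip them. One can guess $u$ coordinates, at the price of $u(n/S)^t$ samples to test the guess at the end. Or one can cheaply learn the parities of $S$ \emph{pairs}, which are as useful as $\sqrt S$ coordinates. Balancing these costs gives Theorem~\ref{thm:attack}. Guessing and propagating is a familiar way to attack this generator; see \cite{CDM+18}.

For the lower bound, we show that a short program cannot predict many coordinates, even with exponentially small success probability (Theorem~\ref{thm:predict}). The proof has three steps, and each uses the noise to discard most samples at random.
\begin{enumerate}
\item Going \emph{backwards} through the stream, we select about $S$ samples that account for the success probability. The rest are controlled by a union bound over final states, in the spirit of \cite{Raz17}.
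\item This selection looks into the future. We show that the selected samples that matter are also kept by a \emph{forward} process that stores about $S$ samples. The process adapts presampling \cite{Unr07,CDGS18} and spread families \cite{ALWZ21}.
\item We show that the stored equations determine few coordinates, even given advice. Here we use a mistake-bound covering argument, as in online learning \cite{BPS09}, and a variant of correlation rounding \cite{RT12}.
\end{enumerate}
A bootstrapping argument (Lemma~\ref{lem:flat}) then turns hardness of prediction into hardness of distinguishing.

\section{Sample-Memory Tradeoffs for Resilient Predicates}

\subsection{Formal Setup}

Let
\[
S=n^\eps,\qquad d=\max\bigl\{\sqrt S,\ (S^t/n)^{1/(t-1)}\bigr\}.
\]
Then $n^{\mu_t(\eps)}=\max\{(n/S)^t,\ n^{t-1}/d^{t-2}\}$, and $D=\lceil S/d\rceil$ in Theorem~\ref{thm:det}. The following model covers Theorems~\ref{thm:noisy} and~\ref{thm:det} at once.

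\begin{definition}\label{def:sparse}
A \emph{sparse source with bias $\delta$} has samples $(T,w,b)$. The pair $(T,w)$ has a fixed distribution, in which $T\subseteq[n]$, $t\le|T|\le k$, and $\Pr[T=A]\le k^kn^{-|A|}$ for all $A$. In the null case $b$ is a uniform sign. In the planted case $b$ has mean $\delta x^T+\xi_w(x)$, where
\begin{equation}\label{eq:xi}
\E_w(\E_\nu\,\xi_w)^2\le e^{-S/d}\quad\text{for every $\nu$ of density at most } e^{\sqrt{nS}} .
\end{equation}
\end{definition}

A noisy predicate can be simulated from a sparse source with $\xi=0$. Let $\Lambda=\sum_\alpha|\hat\psi(\alpha)|\le2^{k/2}$. Draw $a$ uniformly, draw $\alpha\subseteq[k]$ with probability $|\hat\psi(\alpha)|/\Lambda$, and put $T=\{a_i:i\in\alpha\}$ and $w=(a,\alpha)$. If $b$ has mean $\delta\Lambda x^T$, then $(a,\operatorname{sign}(\hat\psi(\alpha))\,b)$ is a planted sample for $\psi$ with bias $\delta$. Null samples map to null samples.

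The noiseless predicate of Theorem~\ref{thm:det} is itself a sparse source, with $T=\{a_1,\dots,a_t\}$, $w=a$ and bias $2^{-\ell}$; the parameter $k$ of Definition~\ref{def:sparse} is then $t$. Indeed, its Fourier expansion consists of $2^{-\ell}x^T$ and fewer than $4^\ell$ other characters. Each of those is supported on a uniformly random set of some size $r\in[D,t+2\ell D]$. By Cauchy--Schwarz, \eqref{eq:level} and $\binom nr\ge(n/r)^r$, the left side of \eqref{eq:xi} is at most $4^\ell(e^2\sqrt{S/n})^D\le e^{-D}$.

\subsection{Main Result}

We write $\Pl$ for probability in the planted case.

\begin{theorem}\label{thm:predict}
Let $0<\eta<1-\eps$ and $m=n^{t-1-\eta}/d^{t-2}$. For every small enough constant $\gamma>0$ there is $\delta^*>0$ such that the following holds, with $L=\lceil n^\gamma\rceil$. Run an ROBP with memory $S$ and length $m$ on a sparse source with bias at most $\delta^*$. Let $\tau\le m$, and assign a unit vector $\theta(v)\in\mathbb R^n$ to each state $v$ of layer $\tau$. Then
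\[
\Pl\bigl[\theta(v_\tau)\cdot x\ge\sqrt{dL^7}\,\bigr]\le e^{-dL^3}.
\]
\end{theorem}

We prove Theorem~\ref{thm:predict} in Section~\ref{sec:predict}. First we give the attack and deduce the lower bounds.

\subsection{Tightness of the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:attack} and of the upper bound in Theorem~\ref{thm:det}]
Reorder the inputs and negate the labels if necessary, so that $\delta_*=\delta\hat\psi([t])>0$. With probability $1-o(1)$ we have $|\sum_ux_u|=o(n)$. Each of the constantly many other Fourier terms contains an input outside $[t]$. Averaging over the index of that input gives
\[
\E[b\mid a_1,\dots,a_t,x]=\delta_*x_{a_1}\cdots x_{a_t}+o(1).
\]
The algorithm uses only $a_1,\dots,a_t$ and $b$. Fix a small $\gamma>0$ and let $S'=S/\log^2n$.

The algorithm builds constantly many \emph{lists}, each with between $n^\gamma$ and $S'$ \emph{pieces}. A piece is a coordinate or an ordered pair of coordinates, and all pieces are disjoint. Each piece has a predicted parity, which is a function of a guess $z\in\{\pm1\}^{u_0}$. The first list consists of the coordinates $1,\dots,u_0$, with predictions $z_1,\dots,z_{u_0}$. The \emph{correlation} of a list is the average of the predicted parity times the true parity, for the correct guess. The first list has correlation $1$.

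\emph{Collecting.} Take lists $\cF_1,\dots,\cF_q$, with repetitions allowed, whose piece sizes sum to $t-r$. Accept a sample if $(a_1,\dots,a_{t-r})$ is a concatenation of one piece from each list and its next $r$ indices occur in no piece so far. These $r$ indices form a new piece. Its prediction is $b$ times the predictions of the $q$ old pieces.

With probability $1-o(1)$, accepting $u\ge n^\gamma$ samples takes
\[
O\Bigl(u\,n^{t-r}\Big/\prod\nolimits_i|\cF_i|\Bigr)
\]
samples; if it takes longer, the algorithm outputs ``null''. The old pieces of an accepted sample are uniform subject to being distinct. So, given the past, the new piece has expected correlation $\delta_*$ times the product of the old correlations, up to $o(1)$. By Azuma's inequality, with probability $1-o(1)$ every list has correlation $\Omega(1)$ in the planted case.

\emph{Growing and testing.} Suppose we have a list of $u\ge d$ coordinates. Using it $t-1$ times, we collect $\min\{un^\gamma,S'\}$ coordinates from $O(n^{\gamma}n^{t-1}/d^{t-2})$ samples. After at most $1/\gamma$ rounds we have a list of $S'$ coordinates.

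Using that list $t$ times, with $r=0$, we accept $Cu_0$ samples out of $O(u_0(n/S')^t)$. Each gives a prediction for the empty parity. In the planted case, for the correct $z$, these predictions have average at least some constant $c>0$ that does not depend on $C$. In the null case they are independent uniform signs for each $z$. For large $C$, Hoeffding's inequality and a union bound show that with probability $1-o(1)$ no $z$ has average at least $c$. We output ``planted'' if some $z$ does. Storing all accepted samples takes $O(S'\log n)\le S$ bits.

\emph{Starting.} It remains to obtain a list of $d$ coordinates. If $\eps\ge2/(t+1)$, take $u_0=d$. The test is then affordable, since $d(n/S)^t=n^{t-1}/d^{t-2}$.

Otherwise $d=\sqrt S$, and we take $u_0=n^\gamma$. If $t\ge3$, use the first list $t-2$ times to collect $S'$ pairs. This takes $O(Sn^{t-2})=O(n^{t-1}/d^{t-2})$ samples, since $S^{t/2}\le n$. For odd $t$, use the list of pairs $(t-1)/2$ times to collect $d$ coordinates. For even $t$, use it $(t-2)/2$ times together with the current list of coordinates to obtain a list that is $n^\gamma$ times longer, and repeat until there are $d$ coordinates. Either way the cost is $n^{\gamma+o(1)}n^{t-1}/d^{t-2}$.

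The total is $n^{\mu_t(\eps)+\gamma+o(1)}$ samples.
\end{proof}

\subsection{Proof of the Lower Bounds}

We need two lemmas. The first says that a distribution with few biased coordinates, under every moderate conditioning, has few biased short parities.

\begin{lemma}\label{lem:static}
Let $X$ be a random vector of at most $n$ signs whose law $\nu$ has density at most $e^s$, and let $\log^2n\le\Delta\le s$. Suppose that $\|\E[X\mid\Omega]\|_2^2\le K$ for every event $\Omega$ of probability at least $4^{-\Delta}$. Then, for $1\le r\le k$,
\[
W_r(\nu)\le\bigl(C(K+s\log^2n/\Delta)\bigr)^r .
\]
\end{lemma}

For the second, let $B\subseteq[n]$ contain each element independently with probability $\rho=\sigma n^{-1-\eta/4}$. Let $\nu_i$ be the planted law of $x$ given $(v_i,B,x_B)$. Call the program \emph{$(\sigma,\eta)$-flat} if, except with negligible probability, $W_r(\nu_i)\le\sigma^r$ for all $i\le m$ and $1\le r\le k$.

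Suppose that $\sigma=O(S)$ and $m\le n^t$. Except with negligible probability, $|B|\le S$ and every observed value $(v_i,x_B)$ has probability at least $e^{-3S}$. In that case
\begin{equation}\label{eq:dens}
\nu_i\text{ has density at most }e^{3S}.
\end{equation}

\begin{lemma}\label{lem:flat}
Consider a sparse source, or the source given by a $t$-resilient $k$-ary predicate with any bias. Let $\sigma=O(S)$, and let a program with memory $S$ and length $m\le n^t$ be $(\sigma,\eta)$-flat. If $m(\sigma/n)^t=o(1)$, or if $m(\sigma/n)^{t-1}\le\sigma n^{-\eta}$, then its advantage is $o(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{eq:dens} and \eqref{eq:level}, every program is $(CS,\eta/2)$-flat. The two conditions of Lemma~\ref{lem:flat} give the two terms of the maximum. The same proof applies to sparse sources.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy} and of the lower bound in Theorem~\ref{thm:det}]
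It suffices to treat sparse sources and small $\eta$. The previous proof handles length $n^{-\eta}(n/S)^t$, so let $m=n^{t-1-\eta}/d^{t-2}$. Apply Theorem~\ref{thm:predict} with $\gamma$ so small that $L^{8t}\le n^{\eta/8}$ and $dL^8\le S$. Put $\sigma=dL^8$. Then $m(\sigma/n)^{t-1}\le\sigma n^{-\eta/2}$, so by Lemma~\ref{lem:flat} it suffices to show that the program is $(\sigma,\eta/2)$-flat.

Fix $i$, and let $\theta(v)$ maximize $\Pl[\theta\cdot x\ge\sqrt{dL^7}\mid v_i=v]$. By Markov's inequality, this maximum is at most $e^{-dL^2}$ except with negligible probability. Also, except with negligible probability, $|B|\le3d$ and the observed $x_B$ has probability at least $e^{-4d}$ given $v_i$.

An event $\Omega$ with $\nu_i(\Omega)\ge4^{-d}$ then corresponds to an event of probability at least $e^{-6d}$ given $v_i$. So for every unit vector $\theta$,
\[
\E_{\nu_i}[\theta\cdot x\mid\Omega]\le\sqrt{dL^7}+\sqrt n\,e^{6d-dL^2}\le\sqrt{2dL^7}.
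\]
Apply Lemma~\ref{lem:static} with $K=2dL^7$, $\Delta=d$ and $s=3S$. Since $S/d\le d$, we get $W_r(\nu_i)\le\sigma^r$.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Let $\sigma=C'(K+s\log^2n/\Delta)$ for a large constant $C'$. For an event $\Omega$, put
\[
\Phi(\Omega)=\sum_{|A|\le k}\sigma^{-|A|}\,\E[X^A\mid\Omega]^2\in[1,(n+1)^k].
\]
Let $\Phi_i$ be the maximum, over partitions of the cube into at most $2^i$ cells, of the expected value of $\Phi$ on the cell containing $X$. For some $i<\Delta$ we have $\Phi_{i+1}\le(1+\lambda)\Phi_i$, where $\lambda=O(\log n/\Delta)$. Fix a partition attaining $\Phi_i$.

Work conditionally on a cell $\Omega$. Define the quadratic form $Q(h)=\sum_{|A|\le k}\sigma^{-|A|}\Cov(X^A,h)^2$, and let $q_\Omega=\max_FQ(1_F)/\Pr[F]$. Splitting $\Omega$ according to $F$ raises the expected value of $\Phi$ by $Q(1_F)/(\Pr[F](1-\Pr[F]))$. Hence $\E_\Omega\,q_\Omega\le\lambda\Phi_i$.

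For $0\le h\le1$, the triangle inequality and Cauchy--Schwarz give
\[
\sqrt{Q(h)}\le\int_0^1\sqrt{q_\Omega\Pr[h>z]}\,dz\le\sqrt{q_\Omega}\Bigl(\frac1n+\sqrt{\log n\cdot\E h^2}\Bigr).
\]
Thus $Q(h)\le Cq_\Omega(n^{-2}+\log n\cdot\E h^2)$ whenever $|h|\le1$.

Suppose that $\Omega$ has probability at least $4^{-\Delta}$, so that the conditional law has density at most $e^{3s}$. For a set $B$ of coordinates and $u\notin B$, let $h_u=\E[X_u\mid X_B]$. Fact~\ref{fact:kl} and the chain rule give $\sum_{u\notin B}\E h_u^2\le6s$. If $u\notin A$, a uniformly random $B$ contains $A$ and omits $u$ with probability at least $2^{-k-1}$, and in that case $\Cov(X^A,X_u)=\Cov(X^A,h_u)$. Therefore
\[
\sum_{|A|\le k}\sum_{u\notin A}\sigma^{-|A|}\Cov(X^A,X_u)^2\le Cq_\Omega\,s\log n .
\]
Since $\E[X^AX_u]^2\le2\E[X^A]^2\,\E[X_u]^2+2\Cov(X^A,X_u)^2$, we obtain
\[
\Phi(\Omega)\le1+\frac2\sigma\bigl(K\Phi(\Omega)+Cq_\Omega\,s\log n\bigr).
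\]
The remaining cells have total probability at most $2^{-\Delta}$, so they contribute $o(1)$ to $\Phi_i$. Averaging over cells gives $\Phi_i\le1+o(1)+\Phi_i/2$ when $C'$ is large. Hence $\Phi_0\le\Phi_i\le3$, and $W_r(\nu)\le3\sigma^r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $J=m(\sigma/n)^t$, and fix $B$ and $x_B$. In the planted case, given $v_{i-1}$, the next label has the mean obtained by averaging over $x\sim\nu_{i-1}$. Suppose that $\nu_{i-1}$ satisfies the flatness bounds and \eqref{eq:dens}. By Cauchy--Schwarz and \eqref{eq:xi}, the expected square of this mean is at most $C\sum_{r=t}^kW_r(\nu_{i-1})/n^r\le CJ/m$, plus a negligible term.

The Markov chain that draws each label with this mean has the planted law of $v_i$ for every $i$. Modify it to draw a uniform label at the states where the bounds fail. On average over $B$ and $x_B$, this changes the chain negligibly in total variation. The likelihood ratio of the modified chain with respect to the null chain has second moment at most $e^{CJ+o(1)}$. If $J=o(1)$, this proves the lemma.

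Now assume that $m(\sigma/n)^{t-1}\le\sigma n^{-\eta}$, so that $J\le\sigma^2n^{-1-\eta}$. If $\sigma<n^{1/2+\eta/3}$, then $J=o(1)$ and we are done. Otherwise, we show that the program is $(\sigma',\eta)$-flat for $\sigma'=\sigma n^{-\eta/3}$. The assumption persists for $\sigma'$ because $t\ge2$, so constantly many repetitions finish the proof.

Let $R_B$ be the ratio of $\Pl[v_i\mid x_B]$ to the null probability of $v_i$. Under the null, $R_B\ge e^{CJ+\log^2n}$ has probability at most $e^{-CJ-\log^2n}$. By Cauchy--Schwarz and the second moment bound, this event has negligible planted probability.

Let $B'\subseteq B$ be the random set for $\sigma'$. The event $R_{B'}\le e^{-\log^2n}$ has planted probability at most $e^{-\log^2n}$. Let $\nu$ be the law of $x$ given $(v_i,B',x_{B'})$. Under $\nu$, the density of $x_{B\setminus B'}$ is $R_B/R_{B'}$. So, outside a negligible set of values of $(v_i,B',x_{B'})$, this density exceeds $e^s$, where $s=CJ+2\log^2n$, with negligible probability over $x$ and $B$.

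Discard the part of the cube where the density exceeds $e^s$, apply \eqref{eq:level}, and average over $B$. This gives
\[
(\rho/2)^r\sum_{|A|=r,\ A\cap B'=\emptyset}\hat\nu(A)^2\le(Cs)^r .
\]
We have $s/\rho\le C\sigma n^{-3\eta/4}+2\sigma n^{-5\eta/12}\log^2n=o(\sigma')$. Also $|B'|=o(\sigma')$, except with negligible probability. The coordinates in $B'$ are constant under $\nu$, so $W_r(\nu)\le(|B'|+Cs/\rho)^r\le(\sigma')^r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:predict}}\label{sec:predict}

In this section, $\Pr$ and $\E$ refer to the \emph{null} source and to auxiliary coins. Put
\[
M=L^4S,\qquad j=d/L^{12}.
\]
By the choice of $d$ and $m$, we have $m(S/n)^t\le dn^{-\eta}$ and $m(d/n)^{t-1}=dn^{-\eta}$. Also $S\le m\le n^k$. So, for small $\gamma$,
\begin{equation}\label{eq:par}
m\Bigl(\frac Mn\Bigr)^t\le\frac jL,\qquad m\Bigl(\frac{dL^8}n\Bigr)^{t-1}\le d,\qquad L\le j,\qquad dL^{10}\le S\le d^2,\qquad M\le\sqrt{nS}.
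\end{equation}
For every set $Z$ with $|Z|\le M$ and every set $A$, it follows that
\begin{equation}\label{eq:q}
\Pr[T\setminus Z=A]\le\sum_{r=t}^kM^{r-|A|}k^kn^{-r}\le q(A),\qquad\text{where } q(A)=\frac jm\,M^{-|A|}.
\end{equation}
We use the constants $G=\lceil k/\gamma\rceil$, $\delta_0=\gamma/(400k)$, $\delta_1=\gamma/(16k)$ and $\delta^*=\delta_0\delta_1^G/(2k)$.

\subsection{Selecting Samples Backwards}

Call a function $c(T)$ \emph{admissible} if $|c|\le1$ and $m\,\E c(T)^2\le S$. Put $H_c(x)=m\,\E_T[c(T)x^T]$.

\begin{lemma}\label{lem:tail}
Let $c$ be admissible, $|Z|\le M$ and $s\ge1$. If $x_Z$ is fixed and the other coordinates are uniform, then $\Pr_x[H_c(x)\ge dL^s]\le\exp(-\min\{M,dL^{2s+11}\})$.
\end{lemma}

\begin{proof}
View $H_c$ as a polynomial in the free coordinates. By \eqref{eq:q}, its constant term is at most $j$ in absolute value. By Cauchy--Schwarz and \eqref{eq:q}, the square of its coefficient at $A$ is at most $jM^{-|A|}\cdot m\,\E[c(T)^2;\,T\setminus Z=A]$. So its degree-$r$ part has squared $2$-norm at most $jSM^{-r}$.

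For $j\le p\le M$, Fact~\ref{fact:hyp} now gives $\|H_c\|_p\le(k+1)\sqrt{jp}$. Take $p=\min\{M,dL^{2s+11}\}$. Then $e\|H_c\|_p\le dL^s$, and Markov's inequality applies.
\end{proof}

Given a distribution $\nu$, let $\beta\ge0$ be the least number with $\Pr_T[|\hat\nu(T)|>\beta]\le S/m$. Call $T$ \emph{heavy} if $|\hat\nu(T)|>\beta$, and \emph{light} otherwise. Let $\bar\nu(T)$ be $\hat\nu(T)$ clipped to $[-\beta,\beta]$, and put
\[
\Gamma(\nu)=\bigl(Sm\,\E\bar\nu(T)^2\bigr)^{1/2}.
\]
The minimality of $\beta$ gives $\Gamma(\nu)\ge S\beta$. Hence
\begin{equation}\label{eq:light}
|\hat\nu(T)|\le\Gamma(\nu)/S\ \text{ for light }T,\qquad m\,\E[\hat\nu(T)^2;\,T\text{ light}]\le\Gamma(\nu)^2/S .
\end{equation}
If $\Gamma(\nu)>0$, then $c_\nu=S\bar\nu/\Gamma(\nu)$ is admissible and $\E_\nu H_{c_\nu}\ge\Gamma(\nu)$.

Let $\Lambda_i(x)=1+b_i(\delta x^{T_i}+\xi_{w_i}(x))\in[0,2]$ be the likelihood ratio of sample $i$. For a state $v$ of layer $i$, let $p_v=\Pr[v_i=v]$ and
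\[
f_v(x)=\E[\Lambda_1(x)\cdots\Lambda_i(x)\mid v_i=v]=\Pl[v_i=v\mid x]/p_v\le1/p_v .
\]

\paragraph{The selection procedure.}
The procedure maintains a weight $\omega$, a stage $s$, an indicator function $h(x)$ and a set $E$ of sample indices. These define the \emph{test}
\[
\phi(x)=h(x)\prod_{e\in E}\bigl(1+(\delta/\delta_0)\,b_ex^{T_e}\bigr).
\]
Initially $\omega=1$, $s=0$, $E=\emptyset$, and $h$ is the indicator of $\theta(v_\tau)\cdot x\ge\sqrt{dL^7}$. For $i=\tau,\dots,1$, let $v=v_{i-1}$, let $\nu$ have density proportional to $f_v\phi$, and apply the first rule that fits.
\begin{enumerate}
\item If $|E|=LS$ or $\av{f_v\phi}\le e^{-M/2}/p_v$, halt.
\item If $\Gamma(\nu)>2dL^{s+1}$, replace $h$ by the indicator of $H_{c_\nu}\ge dL^{s+1}$, increase $s$ by one, and multiply $\omega$ by $2m$.
\item If $|\E_\nu\,\xi_{w_i}|>1/m$, multiply $\omega$ by $2$.
\item If $T_i$ is heavy, add $i$ to $E$ with probability $\delta_0$. In either case multiply $\omega$ by $1+2/m$.
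\item If $T_i$ is light, multiply $\omega$ by $(1+2/m)(1+\delta b_i\hat\nu(T_i))$.
\end{enumerate}
Whenever rule 1 does not apply, $\nu$ has density at most $2^{LS}e^{M/2}\le e^M$.

Let $s^*$ be the least $s$ with $dL^s\ge S/L^3$. It is bounded by a constant, and $dL^{s^*}\le S/L^2$. At stage $s^*$, Lemma~\ref{lem:tail} gives $\av h\le e^{-M}$, so rule 1 applies. Thus the stage never exceeds $s^*$. We will use the following property repeatedly:
\begin{equation}\label{eq:markov}
\text{steps $\tau,\dots,i+1$ depend only on $v_i$, the samples after $i$, and the coins of rule 4.}
\end{equation}

\begin{lemma}\label{lem:back}
Let $1_s$ indicate that the procedure never halts and ends in stage $s$, and let $\phi$ be the final test. Then
\[
\Pl\bigl[\theta(v_\tau)\cdot x\ge\sqrt{dL^7}\,\bigr]\le e^{-S}+\sum_{s=0}^{s^*}e^{dL^{s+3}}\,\E\bigl[\av\phi^21_s\bigr]^{1/2}.
\]
\end{lemma}

\begin{proof}
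The left side equals $\E[\omega\av{f_{v_\tau}\phi}]$ for the initial $\omega$ and $\phi$. Consider the runs that reach step $i$. Since $f_{v_i}=\E[f_{v_{i-1}}\Lambda_i\mid v_i]$, property \eqref{eq:markov} shows that $\omega\av{f_{v_i}\phi}$ and $\omega\av{f_{v_{i-1}}\Lambda_i\phi}$ have the same expectation over these runs.

Under each of rules 2--5, the quantity $\omega\av{f_v\Lambda_i\phi}$ is at most the expected new value of $\omega\av{f_v\phi}$:
\begin{itemize}
\item For rule 2, we have $H_{c_\nu}\le m$ and $\E_\nu H_{c_\nu}\ge2dL^{s+1}$. So the new indicator has $\nu$-probability at least $1/m$. Dropping the old indicator only increases the test, and $\Lambda_i\le2$.
\item For rule 3, use $\Lambda_i\le2$.
\item For rules 4 and 5, we have $\av{f_v\Lambda_i\phi}\le(1+2/m)\av{f_v(1+\delta b_ix^{T_i})\phi}$. Both rules reproduce the right side in expectation.
\end{itemize}
Since $f_{v_0}=1$, the probability in the lemma is at most
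\begin{equation}\label{eq:split}
\sum_s\E\bigl[\omega\av\phi1_s\bigr]+\sum_i\E\bigl[2\omega\av{f_{v_{i-1}}\phi};\ \text{halt at step }i\bigr].
\end{equation}

Fix $i_0\ge0$, condition on any value of $v_{i_0}$, and consider the runs that complete steps $\tau,\dots,i_0+1$. We claim that at that point
\begin{equation}\label{eq:two}
\E[\omega^2;\ \text{stage}\le s]\le e^{L^2z}\ \text{ for }z=dL^{\min\{s+1,s^*\}},\qquad \Pr[\,|E|=LS\,]\le25^{-LS}.
\end{equation}
The \emph{record} of a run consists of $v_\tau$, the triples $(e,T_e,b_e)$ for $e\in E$, and the pairs $(i,v_{i-1})$ at which rule 2 was used. There are at most $n^{3kLS}$ records. A record determines the test $\phi_i$ at the start of every step $i$. So, for a \emph{fixed} record, the distribution $\nu_i\propto f_{v_{i-1}}\phi_i$ is determined before sample $i$ is drawn.

For a fixed record, consider the steps $i>i_0$ at which the record does not use rule 2, $\nu_i$ is defined and has density at most $e^M$, and $\Gamma(\nu_i)\le2z$. At such a step, let $Y_i=1$ if $|\E_{\nu_i}\xi_{w_i}|>1/m$. Otherwise let $Y_i=\delta b_i\hat\nu_i(T_i)$ if $T_i$ is light. In all other cases let $Y_i=0$.

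Put $\lambda=S/(2z)$, so that $2\le\lambda\le S/(2d)$. By \eqref{eq:xi}, \eqref{eq:light} and the bound $\cosh y\le1+y^2$ for $|y|\le1$,
\[
\E[e^{\lambda Y_i}\mid\text{earlier samples}]\le1+S/m+e^\lambda m^2e^{-S/d}\le1+2S/m .
\]
Summing over records, $\exp(\lambda\sum_iY_i)$ has expectation at most $n^{4kLS}$ when it is evaluated at the true record. If the stage is at most $s$, the true record satisfies $\log\omega\le O(\log n)+\sum_iY_i$. By Jensen's inequality, the first expectation in \eqref{eq:two} is at most $n^{O(1)}n^{8kLS/\lambda}\le e^{L^2z}$.

Next, let $N=(4k/\gamma)LS$. For a fixed record, each $T_i$ is heavy with conditional probability at most $S/m$. So the probability of $N$ heavy samples is at most $(eS/N)^N\le L^{-N}\le n^{-4kLS}$. The probability that rule 4 selects $LS$ of the first $N$ heavy samples it meets is at most $(eN\delta_0/(LS))^{LS}\le30^{-LS}$. A union bound over records completes the proof of \eqref{eq:two}.

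Cauchy--Schwarz and \eqref{eq:two} bound the first sum in \eqref{eq:split} as required. For the second sum, condition on $v_{i-1}=v$. We always have $\av{f_v\phi}\le2^{LS}/p_v$, and \eqref{eq:two} gives $\E\omega^2\le e^S$. So the second sum is at most
\[
2m\,2^Se^{S/2}\bigl((2/5)^{LS}+e^{-M/2}\bigr)\le e^{-S}.\qedhere
\]
\end{proof}

\subsection{Storing Samples Forwards}

Give each sample the following independent coins: $G$ \emph{level coins}, each succeeding with probability $\delta_1$; a \emph{depth coin}, succeeding with probability $1/(2k)$; and one more coin, succeeding with probability $\delta/\delta^*$. All of them succeed with probability $\delta/\delta_0$. Let $J\subseteq E$ be the set of selected samples whose coins all succeed. Then
\begin{equation}\label{eq:thin}
\phi=\E_{\text{coins}}\Bigl[h\prod_{e\in J}(1+b_ex^{T_e})\Bigr].
\end{equation}
We must therefore understand the noiseless system $x^{T_e}=b_e$, $e\in J$. We compare it with a \emph{store} of samples that is maintained forwards in time. The store is only a device of the analysis: it affects neither the program nor $E$.

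Let $U$ be the union of the sets $T_e$ currently stored. When sample $i$ arrives, its \emph{mark} is $F_i=T_i\setminus U$, and the sample is stored if $F_i\ne\emptyset$. Thus stored samples have pairwise disjoint marks.

For $1\le g\le G$, divide time into consecutive \emph{blocks of level $g$}, each of length $L^g$. When a block ends, its stored samples are pruned so that at most $L^2S$ remain. Lower levels are pruned first. Hence $|U|\le k(G+1)L^3S\le M$ at all times.

\paragraph{Pruning a block $I$ of level $g$.}
The \emph{interface} of $I$ consists of the program state and the set $U$ at its start. Fix the interface. Let $\zeta$ consist of the samples of $I$ and their level coins below level $g$. Then $\zeta$ determines the state at the end of $I$, and the family $\cM$ of marks of the samples of $I$ that are still stored. By \eqref{eq:q} and a union bound over arrival times, every family $\cA$ of sets satisfies
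\begin{equation}\label{eq:prior}
\Pr[\cA\subseteq\cM]\le q_I(\cA),\qquad\text{where } q_I(\cA)=\prod_{A\in\cA}|I|\,q(A).
\end{equation}
We reveal information as follows. Here $\Omega$ is the set of values of $\zeta$ that are consistent with what has been revealed.
\begin{enumerate}
\item Reveal the state at the end of $I$, and set $\cK=\emptyset$.
\item While some nonempty family $\cA$, disjoint from $\cK$, has $\Pr[\cA\subseteq\cM\mid\Omega]>L^{|\cA|}q_I(\cA)$, take the first such family and reveal whether $\cA\subseteq\cM$. If so, add $\cA$ to $\cK$ and reveal the level-$g$ coins of the samples with these marks. For each successful coin, also reveal the sample's index $e$ and its set $T_e$.
\item Keep exactly the samples whose indices were revealed. If $|\cK|>L^2S$, declare an \emph{overflow} and keep none.
\end{enumerate}
No family is queried twice, so the loop ends. Call the revealed information the \emph{transcript}. The revealed coins are independent of $\zeta$, so given the transcript, $\zeta$ has its original law conditioned on $\Omega$. At the end, for every $\cA$,
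\begin{equation}\label{eq:spread}
\Pr[\cA\subseteq\cM\setminus\cK\mid\text{interface, transcript}]\le L^{|\cA|}q_I(\cA).
\end{equation}

\begin{lemma}\label{lem:overflow}
The probability that some block overflows is at most $e^{-4LS}$.
\end{lemma}

\begin{proof}
Fix a block and its interface. Let $\lambda=1/(2k\log n)$ and
\[
Y=\bigl(q_I(\cK)/\Pr[\Omega]\bigr)^\lambda\,e^{\gamma|\cK|/(8k)} .
\]
By \eqref{eq:prior}, $Y\ge e^{\gamma|\cK|/(8k)}$. Revealing a variable with $N$ possible values multiplies $\Pr[\Omega]^{-\lambda}$ by at most $N^\lambda$ in expectation. In particular, $\E Y\le2^S$ after step 1.

Consider a query with $|\cA|=r$ whose answer is positive with probability $p$. A positive answer multiplies $Y$ by at most $(L^{-\lambda}e^{\gamma/(8k)})^r\le e^{-3\gamma r/(8k)}$. Each successful coin then reveals one of at most $n^{2k}$ values, which costs a factor $e$ in expectation. So the coins cost at most $(1+2\delta_1)^r\le e^{\gamma r/(8k)}$ in total. A negative answer multiplies $Y$ by $(1-p)^{-\lambda}$. The expected factor is thus at most
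\[
pe^{-\gamma/(4k)}+(1-p)^{1-\lambda}\le p(1-\lambda)+1-(1-\lambda)p=1 .
\]
Hence $\E e^{\gamma|\cK|/(8k)}\le2^S$. Apply Markov's inequality and a union bound over blocks.
\end{proof}

Let $y\subseteq[n]$ contain each $u$ independently with probability $\rho_u=\min\{1,LS\,\theta(v_\tau)_u^2\}$, using fresh coins. If $|y|>M/2$, replace $y$ by the empty set. For a block $I$ that ends by time $\tau$, let $Z_I$ be the union of
\begin{itemize}
\item the set $y$,
\item the sets $T_e$ for $e\in E$ later than $I$, and
\item the sets $T_e$ kept by the pruning of $I$.
\end{itemize}
Then $|Z_I|\le M$. Call a sample \emph{exceptional} if its mark is empty, or if, at the pruning of some block $I$, its mark lies in $\cM\setminus\cK$ and is a subset of $Z_I$. Let $\cX$ be the set of exceptional samples. For a set $P$ of samples, let $\partial P$ be the symmetric difference of the sets $T_e$, $e\in P$.

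\begin{lemma}\label{lem:store}
\begin{enumerate}
\item $\E\,16^{|\cX|}\le e^{d/2}$.
\item Suppose there is no overflow. If $P\subseteq J\setminus\cX$ and $\partial P\subseteq y$, then every sample of $P$ remains stored from its arrival until time $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let $b=16^{G+1}$. By \eqref{eq:q}, the number $N_0$ of empty marks satisfies $\E b^{N_0}\le e^{bj}$. Now fix a level $g$, and let $N_I$ count the samples made exceptional by a block $I$ of that level.

Condition on the level coins above $g$, the coins of rule 4, the coins defining $y$, and the transcripts of all blocks of level $g$. These data determine all prunings at higher levels, and hence the interface of every block of level $g$. The event that the transcripts take given values is therefore an intersection of events, each involving the samples and coins of a single block. So the blocks remain independent, and each satisfies \eqref{eq:spread}.

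By \eqref{eq:markov}, $Z_I$ is now a function of the samples after $I$. Hence
\[
\E[b^{N_I}\mid\text{everything after }I]\le\prod_{A\subseteq Z_I,\ |A|\le k}\bigl(1+bL|I|q(A)\bigr)\le\exp\bigl(bL(k+1)j|I|/m\bigr).
\]
The counts of later blocks are determined by this conditioning. Integrating out the blocks from first to last gives $\E b^{\sum_IN_I}\le e^{O(Lj)}$. H\"older's inequality over $N_0$ and the $G$ levels gives $\E16^{|\cX|}\le e^{O(Lj)}\le e^{d/2}$.

For part 2, every sample of $P$ has a nonempty mark, so it is stored on arrival. Suppose that some sample of $P$ is dropped. Consider the first pruning that drops one, say that of block $I$, and let $e$ be the latest sample of $P$ that it drops. The coins of $e$ succeed, so $F_e\notin\cK$.

Let $u\in F_e$. All earlier samples of $P$ were in the store when $e$ arrived, so none of them contains $u$. Therefore either $u\in\partial P\subseteq y$, or $u$ lies in a later sample of $P$. That sample either comes after $I$ or is kept by this pruning. In every case $u\in Z_I$. So $e$ is exceptional, which is a contradiction.
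\end{proof}

Let $N_J$ be the dimension of the $\mathbb F_2$-vector space $\{P\subseteq J:\partial P=\emptyset\}$. If there is no overflow, no nonempty member $P$ of this space avoids $\cX$. Otherwise, by part 2, the mark of the latest sample of $P$ would lie in $\partial P$. So $N_J\le|\cX|$ unless there is an overflow, and always $N_J\le LS$. By Lemmas~\ref{lem:overflow} and~\ref{lem:store},
\begin{equation}\label{eq:null}
\E\,16^{N_J}\le e^d .
\end{equation}

\subsection{Stored Equations Determine Few Coordinates}

Fix a set $\cY$ of sample indices. Call sample $e$ \emph{live} if $F_e\ne\emptyset$, its depth coin succeeds, and $e\notin\cY$. Reserve $k$ independent uniform \emph{basic signs} for each sample. Each $u\in U$ will carry a product $X_u$ of basic signs.

When sample $e$ is stored, every $u\in F_e$ receives its own basic sign of $e$, with one exception. If $e$ is live, the least $u\in F_e$ instead receives $X_u=\prod_{u'\in T_e\setminus\{u\}}X_{u'}$. A coordinate keeps its sign for as long as it stays in $U$. Thus $X^{T_e}=1$ for every stored live sample $e$.

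If $e$ is live and $F_e=\{u\}$, the \emph{depth} of $u$ is one more than the largest depth in $T_e\setminus\{u\}$. All other coordinates have depth $0$. Let $D_0=\lceil\log_2m\rceil$.

\begin{lemma}\label{lem:few}
For every fixed $\cY$, the following holds at time $\tau$ with probability at least $1-e^{-dL^5}$. Every distribution $\nu$ on the basic signs with density at most $e^{dL^5}$ satisfies
\[
\sum_{u\in U:\ \mathrm{depth}(u)\le D_0}(\E_\nu X_u)^2\le dL^6 .
\]
\end{lemma}

\begin{proof}
Let $\Delta=dL^5$ and $R_g=(2+2(D_0-g))\Delta$. Call a time \emph{$g$-good} if, at that time, the displayed sum restricted to depths at most $g$ is at most $dL^6$ for every $\nu$ of density at most $e^{R_g}$. We show by induction on $g\le D_0$ that, with high probability, all times are $g$-good.

The sign of a depth-$0$ coordinate is uniform given the basic signs of earlier samples. Split these coordinates into $k$ classes according to their position in their marks. The signs in each class are then independent. By Fact~\ref{fact:kl}, depth $0$ always contributes at most $2kR_0=o(dL^6)$. In particular, all times are $0$-good.

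Let $g\ge1$. Call sample $i$ a \emph{candidate} if $|F_i|=1$ and all coordinates of $T_i\setminus F_i$ have depth below $g$. Its \emph{value} is $V_i=X^{T_i\setminus F_i}$, computed with the signs present at its arrival. Distinct coordinates of depth between $1$ and $g$ carry the values of distinct candidates.

Suppose that the time just before sample $i$ is $(g-1)$-good. Suppose also that $\nu'$ is determined by the past and has density at most $e^{R_g}$. Conditioning $\nu'$ on an event of probability at least $4^{-\Delta}$ leaves its density at most $e^{R_{g-1}}$. So Lemma~\ref{lem:static} applies to the signs of depth below $g$, with $K=dL^6$ and $s=M$. Since $M/\Delta\le d$, it gives $W_r\le(dL^7)^r$ for these signs.

For each $A\subseteq U$, the probability that $T_i$ is $A$ plus one new coordinate is at most $Cn^{-|A|}$, and it is zero if $|A|<t-1$. By \eqref{eq:par},
\begin{equation}\label{eq:rate}
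\E\bigl[(\E_{\nu'}V_i)^2;\ i\text{ is a candidate}\bigm|\text{past}\bigr]\le C(dL^7/n)^{t-1}\le d/m .
\end{equation}

The distribution $\nu$ in the lemma may depend on the future. We therefore cover it by distributions that do not. Fix a power of two $\beta\in[1/(2n),1]$. A \emph{hint} is a set of at most $8R_g/\beta^2$ indices $e$, each with a sign $\sigma_e$. Given a hint, let $\nu_i$ minimize $\mathrm{KL}(\cdot\|\mathsf U)$ among the distributions of density at most $e^{R_g}$ under which $\sigma_eV_e$ has mean at least $\beta$ for all hinted candidates $e<i$. If there is no such distribution, let $\nu_i$ be uniform. For a fixed hint, $\nu_i$ is determined by the past.

Call $i$ a \emph{hit} if the time just before it is $(g-1)$-good, it is a candidate, and $|\E_{\nu_i}V_i|\ge\beta/2$. By \eqref{eq:rate}, a hit has conditional probability at most $4d/(\beta^2m)$. So the number $N$ of hits satisfies $\E e^N\le e^{8d/\beta^2}$. There are at most $(2m+1)^{8R_g/\beta^2}$ hints. Hence, except with probability $e^{-R_g}$, every hint has at most $CR_g\log n/\beta^2$ hits.

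Assume that this holds for all $\beta$, and that all times are $(g-1)$-good. Let $\nu$ have density at most $e^{R_g}$. Go through the candidates with $|\E_\nu V_i|\ge\beta$ in order, building a hint. Whenever $|\E_{\nu_i}V_i|<\beta/2$, add $i$ to the hint, with the sign of $\E_\nu V_i$.

The distribution $\nu$ satisfies all the constraints, so $\mathrm{KL}(\nu_i\|\mathsf U)\le R_g$ throughout. By both parts of Fact~\ref{fact:kl}, each addition increases this quantity by at least $\beta^2/8$. So there are at most $8R_g/\beta^2$ additions, and the result is a valid hint. Every other candidate with $|\E_\nu V_i|\ge\beta$ is a hit for it.

Thus $O(R_g\log n/\beta^2)$ candidates have $|\E_\nu V_i|\ge\beta$. Summing over $\beta$, the coordinates of depth between $1$ and $g$ contribute $O(R_g\log^2n)=o(dL^6)$ at every time. So all times are $g$-good. The total failure probability is $O(\log^2n)\,e^{-2\Delta}\le e^{-\Delta}$.
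\end{proof}

We now choose $\cY$. Put $R=dL^4$. A \emph{parent} of sample $e$ is a sample that most recently brought some coordinate of $T_e\setminus F_e$ into $U$. Each sample has at most $k$ parents, and parenthood does not depend on the depth coins. A \emph{chain} is a sequence of $D_0$ samples with successful depth coins, each a parent of the next.

Given the history of the store, the expected number of chains is at most $mk^{D_0}(2k)^{-D_0}\le1$. So there are $R$ disjoint chains with probability at most $1/R!$. Let $\cY$ be the union of a maximal family of disjoint chains. With this choice, all depths are less than $D_0$.

Let $\mathcal G$ be the event that there is no overflow, $|\cX|\le R$, $|\cY|\le RD_0$, and the conclusion of Lemma~\ref{lem:few} holds for $\cY$. We apply that lemma to each of the at most $(m+1)^{RD_0}$ possible sets $\cY$, and obtain
\begin{equation}\label{eq:good}
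\Pr[\neg\mathcal G]\le e^{-4LS}+e^{d}16^{-R}+1/R!+(m+1)^{RD_0}e^{-dL^5}\le e^{-R}.
\end{equation}

\subsection{Completing the Proof}

Let $\pi$ be the fraction of solutions of the system $x^{T_e}=b_e$, $e\in J$, that satisfy $h(x)=1$. If there is no solution, let $\pi=0$. Let $Z=\bigcup_{e\in J}T_e$, so that $|Z|\le kLS$. In a uniformly random solution, the coordinates outside $Z$ are uniform and independent of everything else.

\begin{lemma}\label{lem:pi}
The probability that $1_0=1$ and $\pi>e^{-R}$ is at most $2e^{-R}$.
\end{lemma}

\begin{proof}
Fix all randomness except the coins defining $y$, and suppose that the event occurs. Let $\nu$ be uniform on the solutions with $h(x)=1$. Let $\bar x=\E_\nu x$ and $\theta=\theta(v_\tau)$, so that $\theta\cdot\bar x\ge\sqrt{dL^7}$. We show that $\mathcal G$ fails with probability at least $1/2$ over $y$. The lemma then follows from \eqref{eq:good}.

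By Fact~\ref{fact:kl}, $\sum_{u\notin Z}\bar x_u^2\le2R$. So $\sum_{u\in Z}\theta_u\bar x_u\ge\frac12\sqrt{dL^7}$. Moreover,
\[
\sum_{u\in Z,\ \theta_u\ne0}\theta_u^2/\rho_u\le1+|Z|/(LS)\le k+1 .
\]
Cauchy--Schwarz gives $\sum_u\rho_u\bar x_u^2\ge dL^7/(4k+4)$. By the inequalities of Markov and Chebyshev, with probability at least $1/2$ the set $y$ is not replaced by the empty set and
\begin{equation}\label{eq:large}
\sum_{u\in y}\bar x_u^2\ge dL^7/(8k+8).
\end{equation}

It remains to show that $\mathcal G$ contradicts \eqref{eq:large}. Assume $\mathcal G$. Take the signs $X_u$ at time $\tau$, and give each $u\in y\setminus U$ a new independent sign. Then $X_y$ is uniform on a subgroup $H$ of $\{\pm1\}^y$. By Lemma~\ref{lem:few} and Fact~\ref{fact:kl}, every distribution on $H$ of relative density at most $e^{dL^5}$ has $W_1\le2dL^6$. The same holds on every coset of $H$.

Consider the vector spaces
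\[
V=\{\partial P:P\subseteq J,\ \partial P\subseteq y\},\qquad V'=\{\partial P:P\subseteq J\setminus(\cX\cup\cY),\ \partial P\subseteq y\}.
\]
Let $V^\perp\subseteq V'^\perp$ be the subgroups of $\{\pm1\}^y$ on which the corresponding parities equal $1$. The codimension of $V'$ in $V$ is at most $|\cX\cup\cY|\le R(D_0+1)$. By Lemma~\ref{lem:store}, each set $P$ in the definition of $V'$ consists of live samples that are still stored. Hence $X^{\partial P}=1$, and so $H\subseteq V'^\perp$.

For a uniformly random solution, $x_y$ is uniform on a coset of $V^\perp$. So under $\nu$, the vector $x_y$ lies in a coset of $V'^\perp$ and has relative density at most $e^R2^{R(D_0+1)}\le e^{dL^5}/n$ there.

Split this coset into cosets of $H$. Those whose $\nu$-mass is less than $1/n$ times their uniform mass have total $\nu$-mass at most $1/n$. On each of the others, the conditional relative density is at most $e^{dL^5}$. By convexity of $W_1$, we get $\sum_{u\in y}\bar x_u^2\le2dL^6+1$. This contradicts \eqref{eq:large}.
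\end{proof}

We have $\av{h\prod_{e\in J}(1+b_ex^{T_e})}=2^{N_J}\pi$. By \eqref{eq:thin}, Jensen's inequality, Cauchy--Schwarz and \eqref{eq:null},
\[
\E\bigl[\av\phi^21_s\bigr]^{1/2}\le\E\bigl[4^{N_J}\pi^21_s\bigr]^{1/2}\le e^{d/4}\,\E\bigl[\pi^41_s\bigr]^{1/4}.
\]
For $s=0$, Lemma~\ref{lem:pi} gives $\E[\pi^41_0]\le3e^{-dL^4}$. For $s\ge1$, Lemma~\ref{lem:tail} gives $\pi\le\exp(-\min\{M,dL^{2s+11}\})$, while $dL^{s+3}\le LS=M/L^3$.

Each term of the sum in Lemma~\ref{lem:back} is therefore at most $e^{-dL^4/5}$, and there are constantly many terms. Since $S\ge dL^{10}$, the total is at most $e^{-dL^3}$. This proves Theorem~\ref{thm:predict}. \qed

\begin{thebibliography}{GHPS26}
\small
\bibitem[ALWZ21]{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics} 194, 2021.
\bibitem[BPS09]{BPS09} S.~Ben-David, D.~P\'al and S.~Shalev-Shwartz. Agnostic online learning. COLT 2009.
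\bibitem[CDGS18]{CDGS18} S.~Coretti, Y.~Dodis, S.~Guo and J.~Steinberger. Random oracles and non-uniformity. EUROCRYPT 2018.
\bibitem[CDM+18]{CDM+18} G.~Couteau, A.~Dupin, P.~M\'eaux, M.~Rossi and Y.~Rotella. On the concrete security of Goldreich's pseudorandom generator. ASIACRYPT 2018.
\bibitem[Csi75]{Csi75} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Annals of Probability} 3, 1975.
\bibitem[DTZ20]{DTZ20} W.~Dai, S.~Tessaro and X.~Zhang. Super-linear time-memory trade-offs for symmetric encryption. TCC 2020.
\bibitem[GHPS26]{GHPS26} S.~Garg, J.~Hastings, C.~Pabbaraju and V.~Sharan. A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770.
\bibitem[GKR20]{GKR20} S.~Garg, P.~K.~Kothari and R.~Raz. Time-space tradeoffs for distinguishing distributions and applications to security of Goldreich's PRG. arXiv:2002.07235.
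\bibitem[Gol00]{Gol00} O.~Goldreich. Candidate one-way functions based on expander graphs. ECCC, 2000.
\bibitem[GRT18]{GRT18} S.~Garg, R.~Raz and A.~Tal. Extractor-based time-space lower bounds for learning. STOC 2018.
\bibitem[JT19]{JT19} J.~Jaeger and S.~Tessaro. Tight time-memory trade-offs for symmetric encryption. EUROCRYPT 2019.
\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[PGV+26]{PGV+26} A.~Pensia, D.~Gupta, K.~A.~Verchand, V.~Sharan and A.~Vedantam. Memory-sample tradeoffs in high-dimensional statistics. arXiv:2612.42591.
\bibitem[Raz16]{Raz16} R.~Raz. Fast learning requires good memory: a time-space lower bound for parity learning. FOCS 2016.
\bibitem[Raz17]{Raz17} R.~Raz. A time-space lower bound for a large class of learning problems. FOCS 2017.
\bibitem[RT12]{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
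\bibitem[SVW16]{SVW16} J.~Steinhardt, G.~Valiant and S.~Wager. Memory, communication, and statistical queries. COLT 2016.
\bibitem[Unr07]{Unr07} D.~Unruh. Random oracles and auxiliary input. CRYPTO 2007.
\end{thebibliography}

\end{document}
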